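\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\proj}{Proj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}

\title{GKM Graphs and Equivariant Deformations of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donten-Bury and Wiśniewski suggested that a smooth projective $T$-variety with the GKM graph of a toric variety might always be an equivariant deformation of that toric variety. We prove that this is true in complexity one and false in every higher complexity. Our counterexamples are equivariantly symplectomorphic to the toric variety, and a single toric variety can have arbitrarily many of them, no two deformation equivalent.
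\end{abstract}

\section*{Introduction}
A smooth projective toric variety is determined by its fixed points, the invariant curves joining them, and the weights on these curves. The same data, called the \emph{GKM graph} \cite{GKM}, make sense for any action of a torus $T$ with finitely many fixed points and invariant curves. The graph does not change under equivariant deformation. Thus, if we let a subtorus $T$ act on a toric variety and then deform equivariantly, we obtain varieties which need not be toric but still have a toric graph. In their study of the problem of recognizing toric varieties from their graphs, Donten-Bury and Wiśniewski suggest that every variety with a toric graph may arise in this way, see the introduction of \cite{DW}. Their graphs also record how the normal bundles of the invariant curves split.

We show that the answer depends on the \emph{complexity} $\dim X-\dim T$. All deformations in this paper are $T$-equivariant, and $T_c$ denotes the maximal compact subgroup of $T$.

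\begin{thm*}
Two GKM varieties of complexity one with isomorphic graphs are deformations of each other. On the other hand, for all $c\geq2$ and $k\geq1$ there are a torus $T$ and GKM varieties $X_0,\ldots,X_k$ of complexity $c$ such that
\begin{enumerate}
\item $X_0$ is toric, and $T$ acts as a subtorus of its big torus;
\item the $X_j$ have the same graph, and corresponding invariant curves have equivariantly isomorphic normal bundles;
\item for suitable Kähler forms, the $X_j$ are $T_c$-equivariantly symplectomorphic;
\item no two of the $X_j$ are deformation equivalent, and for $j\geq1$, $X_j$ is not deformation equivalent to any toric variety with the action of a subtorus.
\end{enumerate}
\end{thm*}

How much the graph remembers has been studied mostly for smooth manifolds. Goertsches, Konstantis and Zoller show that under mild hypotheses it determines the diffeomorphism type in real dimension six \cite{GKZ1}, but not the homotopy type in dimension eight \cite{GKZ2}. By the third item above, no smooth or symplectic invariant of the action distinguishes our examples. In this respect they resemble the diffeomorphic surfaces of general type of \cite{Man} which are not deformation equivalent.

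The proof in complexity one uses the divisorial polytopes of Ilten and Süß \cite{IS}. We cut their coefficients into pieces which are visible in the graph; these are algebraic counterparts of the components of the skeleton of Karshon and Tolman \cite{KT}. We then move the pieces independently, as in the homogeneous deformations of \cite{Alt} and \cite{IV}.

The counterexamples are projectivized toric vector bundles. By Klyachko \cite{Kly}, such bundles correspond to configurations of flags, and Payne \cite{Pay} combined this with Mnëv's method \cite{Mne} of encoding equations by incidences to produce arbitrary singularities on their moduli spaces. We use the same principle, subject to two further constraints. The equations must admit the split bundle as a solution, and the filtrations must be rich enough over the entire fan for the action to be GKM. We meet the first with the commutator relation for elementary matrices, and the second with simplicial approximation.

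Section \ref{sec:gkm} collects facts on GKM varieties and their families. In section \ref{sec:one} we treat complexity one. Section \ref{sec:frames} constructs a disconnected configuration space of frames, which we turn into vector bundles in section \ref{sec:bundles}. In section \ref{sec:def}, we show that its components cannot be joined by deforming the projectivized bundles.

\section{GKM Varieties}\label{sec:gkm}
We work over $\CC$. Let $T$ be a torus with character lattice $M$, and let $N$ be the dual lattice. The \emph{weights} at a fixed point are those of a system of homogeneous local coordinates.

\begin{defn}
A \emph{GKM variety} is a smooth projective variety $X$ with an effective $T$-action having finitely many fixed points, at each of which the weights are pairwise linearly independent. Each weight then belongs to exactly one invariant curve, a copy of $\PP^1$ joining two fixed points. The \emph{graph} of $X$ has the fixed points as vertices and these curves as edges, labelled at each end by the weight.
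\end{defn}

We use the following standard facts. By \cite{BB}, $X$ is paved by affine spaces. Thus it is rational, $H^i(X,\CO_X)=0$ for $i>0$, and $\Pic X=H^2(X,\ZZ)$ is torsion free. Every effective curve is rationally equivalent to an effective sum of invariant curves \cite{Hir}. Hence a line bundle is determined by its degrees on the edges, and it is nef or ample exactly when these are all nonnegative or positive, respectively. Finally, a collection of characters $(\mu(p))_{p\in X^T}$ has a multiple which comes from a linearized line bundle if and only if $\mu(p)-\mu(q)$ is proportional to the weight of $pq$ for every edge $pq$, see \cite[Section 3.4]{Bri}.

There is at most one label-preserving isomorphism between two such graphs. Indeed, for a general element of $N$ exactly one vertex has only positive weights, the graph is connected, and the edges at a vertex have different labels.

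\begin{defn}
A \emph{family} is a smooth projective morphism $\X\to S$ over a connected base, together with a fiberwise $T$-action. \emph{Deformation equivalence} is the equivalence relation on $T$-varieties generated by being fibers of the same family.
\end{defn}

Joining points of $S$ by chains of curves and normalizing, we see that it suffices to consider families over smooth curves.

\begin{lemma}\label{lem:constant}
Let $X'$ be deformation equivalent to a GKM variety $X$. Then $X'$ is a GKM variety with the same graph. For every line bundle on $X$, there is a unique line bundle on $X'$ with the same degrees on the edges.
\end{lemma}

\begin{proof}
In a family, the fixed locus of any subtorus is smooth and proper over $S$. If one fiber is a GKM variety, then $\X^T\to S$ is therefore finite étale, and the weights are locally constant along it. The invariant curves are components of fixed loci of subtori of corank one, so they too move in smooth proper families. By Ehresmann's theorem the graphs, the groups $H^2(\X_s,\ZZ)$, and the degrees of cohomology classes on the edges are locally constant on $S$.
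\end{proof}

\section{Complexity One}\label{sec:one}
Let $X$ be a GKM variety of complexity one and $L$ an ample linearized line bundle. Since $X$ is rational, \cite[Theorem 3.2]{IS} describes $(X,L)$ by a \emph{divisorial polytope} $\Psi=\sum_{P\in\PP^1}\Psi_P\cdot P$. Here the $\Psi_P$ are concave piecewise affine functions on a lattice polytope $\Box\subset M_\RR$, almost all zero, whose graphs have lattice vertices. The function $\deg\Psi=\sum\Psi_P$ is positive on the interior of $\Box$, and
$$X=\proj\bigoplus_{m\geq0}\ \bigoplus_{u\in m\Box\cap M}H^0\big(\PP^1,\lfloor m\Psi(u/m)\rfloor\big).$$

Each $\Psi_P$ subdivides $\Box$ into cells. The $T$-orbits of dimension $i$ correspond to pairs $(P,F)$ with $F$ an $i$-dimensional cell for $\Psi_P$, where $(P,F)$ and $(P',F)$ are identified if $\deg\Psi$ vanishes on $F$; closures correspond to faces. This is \cite[Theorem 10.1]{AH}, applied to the affine cone. As $X^T$ is finite, $\deg\Psi$ vanishes at all vertices of $\Box$.

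Call an affine function \emph{integral} if it maps $M$ to $\ZZ$. To a fixed point $(P,v)$ we attach a cone $C\subset M_\RR\times\RR$ as follows.
\begin{itemize}
\item If $\deg\Psi(v)>0$, let $C$ be the tangent cone of $\{t\leq\Psi_P(u)\}$ at the vertex over $v$.
\item If $\deg\Psi(v)=0$, suppose that all coefficients other than $\Psi_{P_1},\Psi_{P_2}$ are integral affine near $v$. Let $C$ be the tangent cone of $\{-\sum_{Q\neq P_1}\Psi_Q(u)\leq t\leq\Psi_{P_1}(u)\}$ at the vertex over $v$.
\end{itemize}
The variety given by a divisorial polytope is smooth if and only if such $P_1,P_2$ always exist and all cones $C$ are unimodular. The weights at the fixed point are then the images in $M$ of the generators of $C$. See \cite[Proposition 3.4]{IS} and \cite[Section 5]{LS}.

\begin{thm}\label{thm:one}
Two GKM varieties of complexity one with the same graph are fibers of one family.
\end{thm}

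We prepare the proof with two lemmas. By the \emph{germ} of a function at $u\in\Box$ we always mean its germ modulo integral affine functions. Let $S_P\subset\Box$ be the set where $\Psi_P$ has nonzero germ. It is a union of closed cells.

\begin{lemma}\label{lem:distinct}
If $\deg\Psi(u)=0$, then two different coefficients of $\Psi$ cannot have the same nonzero germ at $u$.
\end{lemma}

\begin{proof}
By concavity, $\deg\Psi$ vanishes on the smallest face of $\Box$ containing $u$, and all $\Psi_P$ are affine on it. Let $v$ be a vertex of this face. Every cell containing $u$ contains $v$, so the two coefficients are the $\Psi_{P_1},\Psi_{P_2}$ belonging to $v$. Suppose that their germs at $u$ agree. Then there is $s_0\in N$ such that for each slope $s$ of $\Psi_{P_1}$ at $u$, both $(s,-1)$ and $(s+s_0,1)$ are facet normals of $C$. Two different slopes would give four linearly dependent normals. A single slope must have some denominator $q>1$, and then the primitive normals $q(s,-1)$ and $q(s+s_0,1)$ are congruent modulo $q$. In neither case is $C$ unimodular.
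\end{proof}

Let $K$ be a connected component of some $S_P$. The integral affine functions form a constant sheaf on the contractible space $\Box$. Hence there is a function $\psi_K$, unique up to an integral affine function, which has the same germs as $\Psi_P$ on $K$ and zero germs elsewhere. It is concave, since concavity is a local property. The vertices of its subdivision are those in $K$ and those of $\Box$, and its values there are integers. We call the $\psi_K$ the \emph{pieces} of $\Psi$.

Each $\Psi_P$ is the sum of its pieces and an integral affine function. Moving the latter to another point does not change the graded ring up to isomorphism. Choosing a coordinate $t$ on $\PP^1$ with $S_\infty=\emptyset$, we may thus assume that
\begin{equation}\label{eq:pieces}
\Psi=\sum_K\psi_K\cdot[z_K]+\ell\cdot[\infty],
\end{equation}
where $\ell$ is integral affine, $z_K\in\CC$, and $z_K\neq z_{K'}$ whenever two different components $K,K'$ meet in $\Box$.

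\begin{lemma}\label{lem:pieces}
The graph of $X$ and the weights $\mu(p)$ of $L$ at the fixed points determine $\Box$, the pieces of $\Psi$ up to integral affine functions, and $\deg\Psi$.
\end{lemma}

\begin{proof}
The polytope $\Box$ is the convex hull of the $\mu(p)$. At a fixed point $p$, the cone $C$ with its projection to $M$ is the positive orthant with the map given by the weights. So $C$ is known up to substitutions $t\mapsto\pm t+\langle s,u\rangle$ with $s\in N$. It contains a vertical ray exactly when $\deg\Psi(\mu(p))>0$. Its boundary thus determines the nonzero germs at $\mu(p)$ of those $\Psi_P$ for which $p=(P,\mu(p))$. By lemma \ref{lem:distinct}, the vertices of $\bigsqcup S_P$ are in bijection with the pairs $(p,\gamma)$, where $\gamma$ is one of these germs.

Next we recover the edges of $\bigsqcup S_P$. The edges at $(p,\gamma)$ point along those rays of the subdivision induced by $\gamma$ on which the germ stays nonzero. Such an edge is an invariant curve, so it is the unique edge $pq$ of the graph of $X$ with this direction. Its other end is a pair $(q,\gamma')$ such that $\gamma'$ has a ray in the direction of $\mu(p)$ and agrees with $\gamma$ along the edge. This determines $\gamma'$. Indeed, suppose that two germs at $q$ have a ray in this direction. The two corresponding edges give the same curve, since the weights at $q$ are pairwise independent. Then $\deg\Psi$ vanishes on this edge, and lemma \ref{lem:distinct} applies to its interior points. We therefore know which pairs $(p,\gamma)$ belong to the same component $K$.

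Now let $\psi,\psi'$ be concave piecewise affine functions on $\Box$ whose subdivisions have the same vertices, and suppose that near each vertex $v$ the difference $\psi'-\psi$ is an integral affine function $\ell_v$. The two subdivisions have the same edges, since an edge ends at the first vertex it meets. For an edge $vv'$, the difference equals both $\ell_v$ and $\ell_{v'}$ near the interior of the edge. So all $\ell_v$ coincide. A concave piecewise affine function is the minimum of the affine functions occurring at its vertices, and hence $\psi'-\psi=\ell_v$ everywhere. This shows that the pieces are determined.

Finally, near a vertex of $\Box$, the function $\deg\Psi$ measures the length of the vertical fibers of $C$. Once the $\psi_K$ are chosen, this determines the affine function $\ell$ in \eqref{eq:pieces}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:one}]
Let $X,X'$ be the two varieties. After replacing $L$ by a power, there is a linearized line bundle $L'$ on $X'$ with the same weights at the fixed points. It has the same degrees on the edges, so it is ample. By lemma \ref{lem:pieces}, both divisorial polytopes have the form \eqref{eq:pieces} with the same $\psi_K$ and $\ell$. They correspond to two points of the irreducible affine variety
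$$B=\{(z_K)\mid z_K\neq z_{K'}\text{ whenever different components }K,K'\text{ meet}\}.$$
For every $z\in B$, formula \eqref{eq:pieces} defines a divisorial polytope $\Psi_z$. It has the same degree as $\Psi$ and, at each point of $\Box$, the same nonzero germs. Thus it satisfies the smoothness criterion.

For $u\in m\Box\cap M$, let $R_{m,u}$ be the $\CO(B)$-span of the functions $t^j\prod_K(t-z_K)^{a_K}$ with integer exponents satisfying
$$j\geq0,\qquad a_K\geq-m\psi_K(u/m),\qquad j+\textstyle\sum_K a_K\leq m\ell(u/m).$$
By Gordan's lemma, $R=\bigoplus R_{m,u}$ is a finitely generated $\CO(B)$-algebra. Put $b_K=\lfloor m\psi_K(u/m)\rfloor$. Then $R_{m,u}$ is the free module of polynomials in $t$ of degree at most $m\ell(u/m)+\sum b_K$, multiplied by $\prod(t-z_K)^{-b_K}$. Note that $m\psi_K(u/m)$ is an integer unless $u/m\in K$. So rounding down commutes with adding pieces placed at the same point, and the fiber of $R$ at $z$ is the ring of $\Psi_z$. Hence $\proj R\to B$ is flat and projective with smooth fibers, among which are $X$ and $X'$.
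\end{proof}

\begin{ex}
Let a two-dimensional torus act on $\PP^3$ with the vertices of the unit square as weights. There are two pieces, $\min(u_1,u_2)$ and $\min(0,1-u_1-u_2)$, and the components $K$ are the diagonals of the square. These meet, so $B=\{z_1\neq z_2\}$. Since $B$ is a single orbit of the affine group, $\PP^3$ is the only GKM variety with this graph.
\end{ex}

\section{Diagrams of Frames}\label{sec:frames}
From now on we fix $r=c+1\geq3$. Let $D\subset\GL_r$ be the diagonal subgroup, $E_{ij}$ the matrix units, and $U_{ij}=\{1+xE_{ij}\mid x\in\CC\}$ for $i\neq j$. A \emph{frame} is a coset $gD$, that is, an ordered $r$-tuple of independent lines $\CC ge_i$. An ordering $w$ of $\{1,\ldots,r\}$ turns a frame into a complete flag $F_w(g)$, by adding up its lines in this order. The stabilizer of $F_w(1)$ consists of the matrices $h$ such that $h_{ij}=0$ whenever $i$ comes after $j$. It follows that
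\begin{equation}\label{eq:adjacent}
g'\in gU_{ij}D\iff F_w(g)=F_w(g')\text{ for all $w$ in which $i$ precedes $j$}.
\end{equation}

\begin{defn}
A \emph{diagram} is a finite connected graph $\G$, each edge of which has a \emph{type} $(i,j)$ with $i\neq j$. A \emph{realization} assigns a frame $g_vD$ to each node $v$, so that $g_{v'}\in g_vU_{ij}D$ for every edge $vv'$ of type $(i,j)$. Let $\G_w$ be the subgraph with all nodes, and with the edges of those types $(i,j)$ for which $i$ precedes $j$ in $w$. We call $\G$ \emph{fillable} if $\pi_1(\G)$ is normally generated by loops each of which lies in some $\G_w$.
\end{defn}

Every diagram has the constant realization $g_v=1$, and $\GL_r$ acts on the variety of all realizations.

\begin{prop}\label{prop:diagram}
For all $k\geq1$ and $\varepsilon>0$, there are a fillable diagram $\G$, distinct numbers $0=\tau_0,\tau_1,\ldots,\tau_k$, and a $\GL_r$-invariant regular function $\tau$ on the variety of realizations such that
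\begin{enumerate}
\item $\tau$ takes only the values $\tau_0,\ldots,\tau_k$, and vanishes on the constant realization;
\item each $\tau_j$ is attained by a realization in which all entries of all $g_v-1$ have absolute value at most $\varepsilon$;
\item if $\tau\neq0$, the stabilizer of the realization in $\mathrm{PGL}_r$ has dimension at most $r-3$.
\end{enumerate}
\end{prop}

\begin{proof}
We first explain how to encode equations. Start with a node $o$, whose frame we normalize to be $D$. A \emph{variable} $x$ of type $(i,j)$ is a node joined to $o$ by an edge of type $(i,j)$. Its frame is $(1+xE_{ij})D$ for a unique number, which we also call $x$. The node $o$ itself stands for the constant $0$ of any type.

Let $i,j,l$ be distinct, and let $x,y,p,p'$ have types $(i,j),(j,l),(i,l),(i,l)$. Add three nodes $v_1,v_2,v_3$ and six edges with the following types:
$$
\begin{array}{c|cccccc}
\text{edge}&xv_1&pv_1&yv_2&p'v_2&v_1v_3&v_2v_3\\\hline
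\text{type}&(i,l)&(i,j)&(i,l)&(j,l)&(j,l)&(i,j)
\end{array}
$$
All frames involved have unique representatives in the unipotent group $U_{ij}U_{jl}U_{il}$. The first four edges say that
$$g_{v_1}=1+xE_{ij}+pE_{il},\qquad g_{v_2}=1+yE_{jl}+p'E_{il}.$$
The last two say that for some numbers $s,s'$,
$$g_{v_3}=1+xE_{ij}+sE_{jl}+(p+xs)E_{il}=1+s'E_{ij}+yE_{jl}+p'E_{il}.$$
Thus a realization extends to the new nodes if and only if $p'=p+xy$. In this case the off-diagonal entries of the new matrices are among $0,x,y,p,p'$.

Any diagram built in this way is fillable. Indeed, the edges from $o$ to the variables form a tree. The six edges of an equation, together with the edges from $o$ to its variables, lie in $\G_w$ for any $w$ in which $i,j,l$ occur in this order. The loops in these subgraphs generate $\pi_1(\G)$.

Now choose an integer $\nu\geq k$ with $\nu^{-1/3}\leq\varepsilon$, and put $n_j=\nu+j$. Take variables $x_1,x_2,x_3$ of types $(1,2),(2,3),(3,1)$ and set $\tau=x_1x_2x_3$. This product is unchanged under conjugation by $D$, so it defines an invariant regular function on all realizations. Introduce further variables $f$ of type $(3,2)$, $y_j$ of type $(1,3)$, and $p_{j,s}$ of type $(1,2)$, for $1\leq j\leq k$ and $0\leq s\leq n_j$. Here we identify $p_{1,0}=x_1$, $p_{j+1,0}=p_{j,n_j}$, and $p_{k,n_k}=0$. Impose the equations
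$$f=0+x_3x_1,\qquad y_j=0+p_{j,0}x_2,\qquad p_{j,s-1}=p_{j,s}+y_jf.$$
They give $p_{j,s}=p_{j,0}(1-s\tau)$. Hence they can be solved, uniquely in terms of $x_1,x_2,x_3$, exactly when
$$x_1\prod_{j=1}^k(1-n_j\tau)=0.$$
This proves the first claim, with $\tau_j=1/n_j$ for $j\geq1$. For the second, take $x_1=x_2=x_3=\tau_j^{1/3}$. Since $0\leq s\tau_j\leq2$ for every $s$ which occurs, all variables have absolute value at most $\varepsilon$. Finally, if $\tau\neq0$, a matrix fixing the frames at $o,x_1,x_2$ is diagonal, and its first three diagonal entries are equal.
\end{proof}

We now spread the flags of a realization over a complete fan.

\begin{prop}\label{prop:fan}
Let $\G$ be a fillable diagram. There is a smooth projective fan $\Sigma$ of dimension $d\geq3$, together with an ordering $w_\rho$ for each ray $\rho$ and a node $v(\sigma)$ for each maximal cone $\sigma$, with the following properties.
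\begin{enumerate}
\item For each node $v$ and ordering $w$ there is a ray $\rho(v,w)$ with ordering $w$. For fixed $v$ these rays span a cone. For each edge $vv'$ of $\G_w$, the rays $\rho(v,w)$ and $\rho(v',w)$ span a cone.
\item For any realization and any ray $\rho$, the flag $F_{w_\rho}(g_{v(\sigma)})$ is the same for all maximal cones $\sigma$ containing $\rho$. For $\rho=\rho(v,w)$ it equals $F_w(g_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $(w,\Gamma)$, where $\Gamma$ is a connected component of $\G_w$. For a node $v$, let $\Delta_v$ be the simplex on the pairs with $v\in\Gamma$, and let $\K$ be the simplicial complex $\bigcup_v\Delta_v$. We claim that $\K$ is simply connected. It is homotopy equivalent to the nerve of the cover by the $\Delta_v$, whose simplices are the sets of nodes lying in one component of some $\G_w$. Every edge of the nerve is homotopic, within a simplex, to a path in $\G$. So $\pi_1(\G)$ surjects onto the fundamental group of the nerve. Every loop in $\G_w$ lies in a simplex of the nerve, and the claim follows from fillability.

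Let $\Lambda$ be the complex with vertices $(v,w)$ which has a simplex on all vertices with the same $v$, and an edge from $(v,w)$ to $(v',w)$ for each edge $vv'$ of $\G_w$. Sending $(v,w)$ to the vertex of $\Delta_v$ with ordering $w$ gives a simplicial map $\varphi:\Lambda\to\K$. Since $\Lambda$ has the homotopy type of a graph, $\varphi$ is null-homotopic.

For large $d$, we can view $\Lambda$ as a subcomplex of the boundary of a $d$-simplex, that is, of the complex of cones of $\PP^d$. Being null-homotopic, $\varphi$ extends continuously over this sphere. We now apply Zeeman's relative simplicial approximation theorem \cite{Zee}: if a map of finite complexes is simplicial on a subcomplex $\Lambda$, then after finitely many derived subdivisions modulo $\Lambda$ there is a simplicial map agreeing with it on $\Lambda$. A derived subdivision modulo $\Lambda$ consists of stellar subdivisions at all simplices not in $\Lambda$, in order of decreasing dimension. On the fan we realize each of these by blowing up an orbit closure. We obtain a smooth projective fan $\Sigma$, whose complex of cones contains $\Lambda$ and admits a simplicial map to $\K$ extending $\varphi$. We denote this map by $\varphi$ as well.

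Write $\varphi(\rho)=(w_\rho,\Gamma_\rho)$, and choose $v(\sigma)$ with $\varphi(\sigma)\subset\Delta_{v(\sigma)}$. The first property holds by the definition of $\Lambda$. For the second, note that $v(\sigma)\in\Gamma_\rho$ whenever $\sigma$ contains $\rho$, and that $F_{w_\rho}(g_v)$ is constant on $\Gamma_\rho$ by \eqref{eq:adjacent}.
\end{proof}

\section{Projective Bundles}\label{sec:bundles}
Let $\G$ and $\Sigma$ be as in propositions \ref{prop:diagram} and \ref{prop:fan}. The number $\varepsilon$ will be specified in proposition \ref{prop:symp}, and depends only on $r$. Let $Z$ be the toric variety of $\Sigma$, with torus $T$, affine charts $U_\sigma$, and invariant divisors $D_\rho$. We identify rays with their primitive generators.

For each ray choose integers $\lambda_\rho(1),\ldots,\lambda_\rho(r)$ which strictly decrease along $w_\rho$. For a maximal cone $\sigma$, define $u_{\sigma,i}\in M$ by $\langle u_{\sigma,i},\rho\rangle=\lambda_\rho(i)$ for all rays $\rho$ of $\sigma$. Making a general choice, we ensure that no three of $u_{\sigma,1},\ldots,u_{\sigma,r}$ are collinear.

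An equivariant vector bundle $E$ of rank $r$ on $Z$ is trivialized over $T$ by a basis of its fiber at $1\in T$. We can thus regard it as a subsheaf of $\CC(Z)^r$.

\begin{defn}
We call $E$ \emph{adapted} if for each maximal cone $\sigma$ there is $g_\sigma\in\GL_r$ such that the sections $\chi^{-u_{\sigma,i}}g_\sigma e_i$ form a basis of $E$ over $U_\sigma$.
\end{defn}

For an adapted bundle, the subspaces $\{e\in\CC^r\mid\chi^{-u}e\text{ is regular along }D_\rho\}$ for $u\in M$ form the flag
$$F_\rho=F_{w_\rho}(g_\sigma),$$
which is therefore independent of the cone $\sigma$ containing $\rho$. Conversely, any matrices $g_\sigma$ with this independence property define an adapted bundle. This is a case of \cite{Kly}. Explicitly, the transition matrix on $U_\sigma\cap U_{\sigma'}$ has entries
\begin{equation}\label{eq:transition}
h_{ij}\,\chi^{u_{\sigma,i}-u_{\sigma',j}},\qquad h=g_\sigma^{-1}g_{\sigma'}.
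\end{equation}
If $i\neq j$ and $h_{ij}\neq0$, then $\lambda_\rho(i)>\lambda_\rho(j)$ for every common ray $\rho$, so this entry is regular and vanishes along $D_\rho$.

An adapted bundle $E$ determines a realization of $\G$, up to the action of $\GL_r$. Indeed, by the first part of proposition \ref{prop:fan}, the flags $F_{\rho(v,w)}$ for fixed $v$ come from a single frame $g_vD$, which they determine. Two rays in a common cone with the same ordering carry the same flag, so these frames form a realization by \eqref{eq:adjacent}. We write $\tau(E)$ for the value of $\tau$ on it. Conversely, by the second part of proposition \ref{prop:fan}, every realization comes from the adapted bundle with $g_\sigma=g_{v(\sigma)}$.

Let $E_0$ be the bundle given by the constant realization, and for $j\geq1$ let $E_j$ be given by a realization with $\tau=\tau_j$ as in the second part of proposition \ref{prop:diagram}. We define
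$$X_j=\PP(E_j)$$
to be the bundle of lines in $E_j$, with projection $\pi$ to $Z$. The $T$-action on $X_j$ has complexity $r-1=c$. Since $E_0$ is a sum of equivariant line bundles, $X_0$ is toric and $T$ acts as a subtorus.

\begin{prop}\label{prop:graph}
For any adapted bundle $E$, $\PP(E)$ is a GKM variety with the same graph as $X_0$, and corresponding invariant curves have equivariantly isomorphic normal bundles.
\end{prop}

\begin{proof}
Over each $U_\sigma$, the bundles $E$ and $E_0$ are equivariantly isomorphic. The fixed points are indexed by pairs $(\sigma,i)$. The weights at $(\sigma,i)$ are the basis of $M$ dual to the rays of $\sigma$, and the differences $u_{\sigma,j}-u_{\sigma,i}$ for $j\neq i$. These differences are pairwise independent, and none of their coordinates in this basis vanish. So $\PP(E)$ is a GKM variety, and the assertion holds for the invariant lines in the fibers over fixed points.

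Every other invariant curve lies over the curve $Y\subset Z$ given by a wall $\sigma\cap\sigma'$. This wall has $d-1\geq2$ rays, so the off-diagonal entries \eqref{eq:transition} lie in the square of the ideal of $Y$. After rescaling the columns of $g_{\sigma'}$, we have $h_{ii}=1$. Thus $E$ and $E_0$ are equivariantly isomorphic on the first infinitesimal neighborhood of $Y$. This identifies the invariant curves over $Y$, together with their endpoints and normal bundles.
\end{proof}

\begin{prop}\label{prop:symp}
If $\varepsilon$ is sufficiently small in terms of $r$, then the $X_j$ carry $T_c$-invariant Kähler forms for which they are $T_c$-equivariantly symplectomorphic.
\end{prop}

\begin{proof}
We first construct a smooth $T_c$-equivariant isomorphism $E_0\to E_j$. Multiplication by $g_\sigma$ is an equivariant isomorphism $\phi_\sigma:E_0\to E_j$ over $U_\sigma$. In the basis $\chi^{-u_{\sigma,i}}e_i$, the map $\phi_\sigma^{-1}\phi_{\sigma'}$ has entries $h_{il}\chi^{u_{\sigma,i}-u_{\sigma,l}}$, and the characters which occur are regular on $U_\sigma\cap U_{\sigma'}$.

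The closed unit polydiscs in the charts $U_\sigma\cong\CC^d$ cover $Z$. A character which is regular on $U_\sigma\cap U_{\sigma'}$ is a product of characters regular on $U_\sigma$ and on $U_{\sigma'}$, so it is bounded by $1$ on the intersection of the two polydiscs. By compactness, the polydiscs have $T_c$-invariant open neighborhoods $W_\sigma\subset U_\sigma$ such that the characters occurring above are bounded by $2$ on $W_\sigma\cap W_{\sigma'}$. Choose $\varepsilon$ so small that all entries of $h-1$ have absolute value less than $1/(2r)$; this condition does not involve the fan. Then $\phi_\sigma^{-1}\phi_{\sigma'}-1$ has operator norm less than $1$ on $W_\sigma\cap W_{\sigma'}$. For an invariant partition of unity $(\theta_\sigma)$ subordinate to $(W_\sigma)$, the map $\sum\theta_\sigma\phi_\sigma$ is therefore invertible everywhere.

We now identify $E_0$ and $E_j$ as smooth bundles and fix an invariant Hermitian metric. The two holomorphic structures have Chern connections $\nabla_0$ and $\nabla_1$. Each $\nabla_t=(1-t)\nabla_0+t\nabla_1$ induces a connection on $\CO(1)$ over the projective bundle. The Chern forms $\Omega_t$ of these connections are closed, invariant and cohomologous, and restrict to the Fubini--Study form on the fibers. Let $\omega$ be an invariant Kähler form on $Z$. For $\kappa\gg0$, the form $\Omega_t+\kappa\pi^*\omega$ is symplectic for all $t\in[0,1]$. It is Kähler on $X_0$ for $t=0$, and on $X_j$ for $t=1$. We take the same metric on $E_0$ and the same $\kappa$ for all $j$, and conclude by the equivariant version of Moser's theorem.
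\end{proof}

\section{Deformations}\label{sec:def}
It remains to show that $\tau$ is a deformation invariant. For this we have to see that the bundle structure persists in every fiber of a family, and not only in nearby ones.

\begin{thm}\label{thm:def}
Let $E$ be an adapted bundle. Every $T$-variety which is deformation equivalent to $\PP(E)$ is isomorphic to $\PP(E')$ for an adapted bundle $E'$. This bundle is unique up to equivariant isomorphism, and $\tau(E')=\tau(E)$.
\end{thm}

\begin{proof}
Choose an ample linearized line bundle $A$ on $Z$ whose section ring is generated in degree one, and such that $\pi^*A-K_{X_0}$ is ample. By lemma \ref{lem:constant} and proposition \ref{prop:graph}, every variety $X'$ deformation equivalent to $\PP(E)$ has the graph of $X_0$. Moreover, it carries unique line bundles $L$ and $H$ with the same degrees on the edges as $\pi^*A$ and $\CO(1)$. We linearize them so that their weights at one fixed point, and hence at all of them, are the same as on $X_0$.

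If $X'=\PP(E')$ with $E'$ adapted, then $L=\pi^*A$ and $H=\CO(1)$, since the graph has no automorphisms. Now $L$ determines $\pi$ up to translation by $T$, and $E'$ is dual to $\pi_*H$. This proves uniqueness.

Let $f:\X\to S$ be a family over a smooth curve whose fibers are deformation equivalent to $\PP(E)$. It suffices to show, étale locally on $S$, that all fibers have the form $\PP(E')$ and that $\tau(E')$ is constant. As $H^1(\CO)$ and $H^2(\CO)$ vanish on the fibers, the relative Picard scheme is étale over $S$. So we may assume that $S$ is affine and that $L$ and $H$ are linearized line bundles on $\X$.

We first construct a morphism to $Z$. On each fiber, $L$ is nef and $mL-K$ is ample for $m\geq1$, as one checks on the edges. Hence $L$ is semiample on the fibers by the base point free theorem \cite[Theorem 3.3]{KM}. By Kodaira vanishing, $f_*L^m$ is locally free and commutes with base change. The Atiyah--Bott formula computes its character from the fixed point data, so this is the character of $H^0(Z,A^m)$. In particular, each nonzero weight space is a line bundle on $S$. Since the fibers of $f$ are integral, a product of local generators of weight spaces is again a generator. After shrinking $S$, choose generators for a vertex of the polytope of $A$ and for the $d$ adjacent lattice points on its edges. Their degrees form a basis of $\ZZ\times M$, so every weight space is generated by a Laurent monomial in them. Thus
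$$\bigoplus_{m\geq0}f_*L^m\cong\CO_S\otimes\bigoplus_{m\geq0}H^0(Z,A^m),$$
and we obtain an equivariant morphism $\Pi:\X\to Z\times S$ with connected fibers and $\Pi^*A=L$.

Next we show that $\Pi$ is a projective bundle. Fix $s\in S$. By the weights of $L$, the map $\Pi_s$ sends $(\sigma,i)$ to the fixed point $z_\sigma\in U_\sigma$. It contracts the edges which lie in fibers on $X_0$. Each of the other edges has positive $L$-degree, and so maps onto the invariant curve of $Z$ with the same weight. An equivariant map between two such curves is an isomorphism. Hence the differential of $\Pi_s$ is surjective at every fixed point. The locus where it is not surjective is closed and invariant, so it is empty, and $\Pi$ is smooth. Comparing degrees on the edges with $X_0$, we see that $H$ is $\Pi_s$-ample and that $K_{\X_s}+rH$ is pulled back from $Z$. Each fiber of $\Pi$ is thus a smooth variety of dimension $r-1$ whose anticanonical class is $r$ times the ample class $H$. By \cite{KO}, it is $(\PP^{r-1},\CO(1))$. Therefore $\X=\PP(\mathcal E)$ for the equivariant bundle $\mathcal E=(\Pi_*H)^\vee$ on $Z\times S$.

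The weights of $\mathcal E$ along $\{z_\sigma\}\times S$ are determined by those of $H$, so they are the weights of $E_0$ at $z_\sigma$. Shrinking $S$, we choose a homogeneous basis of $\mathcal E$ there and lift it to homogeneous sections over $U_\sigma\times S$. These form a basis everywhere, since every orbit closure in $U_\sigma\times S$ meets $\{z_\sigma\}\times S$. So each $\mathcal E_s$ is adapted, with matrices $g_\sigma$ depending regularly on $s$. Then $s\mapsto\tau(\mathcal E_s)$ is a regular function with finitely many values, and hence constant.
\end{proof}

\begin{proof}[Proof of the main theorem]
The statement on complexity one is theorem \ref{thm:one}. For $c\geq2$, take the varieties $X_0,\ldots,X_k$ of section \ref{sec:bundles}. The first item holds by construction, and the next two are propositions \ref{prop:graph} and \ref{prop:symp}. Since the numbers $\tau(E_j)=\tau_j$ are distinct, theorem \ref{thm:def} shows that no two of the $X_j$ are deformation equivalent.

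Finally, suppose that $j\geq1$ and that $X_j$ is deformation equivalent to a toric variety $X'$ whose big torus $T'$ contains $T$. By theorem \ref{thm:def}, $X'=\PP(E')$ with $\tau(E')\neq0$. Linearizing $\pi^*A$ and $\CO(1)$, we get compatible actions of $T'$ on $Z$ and $E'$. The action on $Z$ commutes with $T$, so it is given by a homomorphism $T'\to T$. Its kernel has dimension $r-1$ and acts on $E'$ by equivariant automorphisms. Hence it preserves all flags $F_\rho$, and with them the realization of $\G$. It also acts faithfully on the fiber $\PP^{r-1}$ over $1\in T$, because the $T$-translates of this fiber are dense in $X'$. This contradicts the third part of proposition \ref{prop:diagram}.
\end{proof}

\begin{remark}
By proposition \ref{prop:symp}, the $T_c$-action on each $X_j$ extends to a Hamiltonian torus action with half-dimensional orbits. For $j\geq1$, no equivariant deformation of $X_j$ makes such an extension algebraic. Our argument uses the torus action in an essential way, and we make no claim about deformations which do not preserve it.
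\end{remark}

\end{document}
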